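# Sample-based convexity testing and learning over product distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is shown random points of $\mathbb R^n$, labeled by membership in an unknown set, and has to test the set for convexity or learn it. For Gaussian points and small constant error, both tasks take $2^{\tilde\Theta(\sqrt n)}$ samples. Much less was known for other distributions: the best upper bounds were $2^{O(n\log n)}$ for the solid cube $[0,1]^n$ and $2^{\tilde O(n^{3/4})}$ for the ternary cube $\{-1,0,1\}^n$.

We show that the Gaussian answer is universal. If the coordinates are drawn independently from any fixed distribution with a finite fourth moment and at least three support points, then the sample complexity is $2^{\tilde\Theta(\sqrt n)}$. Three points are necessary. The upper bound extends to tolerant testing, and to agnostic learning in time $2^{\tilde O(\sqrt n)}$. It holds with absolute constants for all hypergrids of side at least three and all products of unimodal densities, even when the distribution is unknown. It follows from a counterpart of Ball's Gaussian surface area theorem: over these distributions, every convex set has noise sensitivity $O(n^{1/4}\sqrt\delta)$ at noise rate $\delta$.

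## 1 Introduction

Several of the richest classes studied in property testing and learning theory can be handled with far fewer than $2^n$ random examples. Two well-known cases are monotone functions over the uniform Boolean cube [BT96] and convex sets over the Gaussian distribution [KOS08, CFSS17]. In both, $2^{\tilde O(\sqrt n)}$ samples suffice, and an extensive analogy between the two classes has been developed (see [DNS24]).

For convex sets this saving has depended on Gaussian geometry. It comes from Ball's theorem that convex sets have Gaussian surface area $O(n^{1/4})$ [Bal93]. The corresponding statement already fails in the solid cube, where $[0,1-1/n]^n$ has surface area $\Theta(n)$. On the ternary cube, the largest total influence of a convex set is $\tilde\Theta(n^{3/4})$ [BBH24], against $\Theta(\sqrt n)$ for a monotone function. One might therefore expect the exponent in the sample complexity to change from one distribution to another.

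We show that for product distributions it does not, as long as the marginals have moderate tails and are not essentially Boolean.

### 1.1 Our results

Let $\mu=\nu_1\times\cdots\times\nu_n$ be a distribution on $\mathbb R^n$. Write $\mathrm{dist}(S,C)=\mu(S\triangle C)$, and let $\mathrm{opt}(S)$ be the infimum of $\mathrm{dist}(S,C)$ over convex sets $C$. A *sample-based* algorithm receives independent pairs $(\mathbf x,S(\mathbf x))$ with $\mathbf x\sim\mu$. It is an *$\varepsilon$-tester* if, with probability at least $2/3$, it accepts when $S$ is convex and rejects when $\mathrm{opt}(S)\ge\varepsilon$.

The *noise sensitivity* of $S$ is $\mathrm{NS}_\delta(S)=\Pr[S(\mathbf x)\ne S(\mathbf x')]$, where $\mathbf x'$ is obtained from $\mathbf x\sim\mu$ by resampling each coordinate independently with probability $\delta$.

Call a distribution on $\mathbb R$ *tame* if it has a unimodal density or is uniform on an arithmetic progression with at least three terms. This includes every log-concave density, and also heavy-tailed ones such as the Cauchy density.

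**Theorem 1 (Noise sensitivity).** *Let $C\subseteq\mathbb R^n$ be convex.*

*(a) If all marginals of $\mu$ are tame, then $\mathrm{NS}_\delta(C)=O(n^{1/4}\sqrt\delta)$, with an absolute constant.*

*(b) If $\mu=\nu^n$, where $\nu$ has finite variance and at least three support points, then $\mathrm{NS}_\delta(C)=O_\nu((\delta\sqrt n)^\rho)$ for some $\rho=\rho(\nu)>0$.*

**Theorem 2 (Upper bound).** *Let $\mu$ be an unknown product of tame distributions and let $S$ be arbitrary. Each of the following can be done with probability at least $2/3$ from $2^{\tilde O(\sqrt n/\varepsilon^2)}$ samples.*

*(a) Estimate $\mathrm{opt}(S)$ with error less than $\varepsilon/2$, and output a convex set within distance $\mathrm{opt}(S)+\varepsilon$ of $S$. In particular, convexity can be $\varepsilon$-tested.*

*(b) In time $2^{\tilde O(\sqrt n/\varepsilon^2)}$, output a hypothesis, not necessarily convex, within distance $\mathrm{opt}(S)+\varepsilon$ of $S$.*

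*For $\mu=\nu^n$ as in Theorem 1(b), the same holds with $2^{\tilde O_\nu(\sqrt n/\varepsilon^{1/\rho})}$.*

**Theorem 3 (Lower bound).** *Let $\nu$ have a finite fourth moment and at least three support points. There are $c,\varepsilon_0>0$ such that, for every $\varepsilon\le\varepsilon_0$ and all sufficiently large $n$, any sample-based $\varepsilon$-tester over $\nu^n$ uses at least $2^{c\sqrt n/\varepsilon}$ samples. The same holds for products of tame distributions of bounded kurtosis.*

The lower bound applies to learning as well. For a known distribution, a hypothesis can be replaced by a nearly closest convex set, and proper learning implies testing [GGR98].

This gives a dichotomy for nonconstant $\nu$ with a finite fourth moment. If $\nu$ has two support points, then every subset of the support of $\nu^n$ is cut out by a convex set, so testing is vacuous and learning takes $2^{\Theta(n)}$ samples. Otherwise both tasks take $2^{\tilde\Theta(\sqrt n)}$ samples. The last theorem interpolates between these cases. Let $\tau_p$ give mass $p$ to $0$ and mass $(1-p)/2$ to each of $\pm1$.

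**Theorem 4 (Approaching the Boolean cube).** *There are absolute constants $K,\varepsilon_0>0$ such that, for $K/n\le p\le1/2$ and constant $\varepsilon\le\varepsilon_0$, the sample complexity of $\varepsilon$-testing convexity over $\tau_p^n$ is between $2^{\Omega(\sqrt{n/p})}$ and $n^{O(\sqrt{n/p})}$.*

| Distribution | Previous upper bound | Sample complexity |
|---|---|---|
| Gaussian | $2^{\tilde O(\sqrt n)}$ [KOS08, CFSS17] | $2^{\tilde\Theta(\sqrt n)}$ (known) |
| Uniform on $\{-1,0,1\}^n$ | $2^{\tilde O(n^{3/4})}$ [BBH24] | $2^{\tilde\Theta(\sqrt n)}$ |
| Uniform on $[0,1]^n$, or on $[N]^n$ for arbitrary $N\ge3$ | $2^{O(n\log n)}$ [HY22] | $2^{\tilde\Theta(\sqrt n)}$ |
| $\nu^n$ as in Theorem 3 | $2^{O(n\log n)}$ [HY22] | $2^{\tilde\Theta(\sqrt n)}$ |

*Table 1: Two-sided testing and learning at small constant error.*

Theorem 1 is proved in Section 3, Theorem 2 in Section 4, and Theorems 3 and 4 in Section 5. We do not determine the logarithmic factor in the exponent or the exact dependence on $\varepsilon$. The algorithm of Theorem 2(a) is efficient only in its use of samples.

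### 1.2 Related work

**Convex sets.** Klivans, O'Donnell and Servedio [KOS08] proved the Gaussian bounds for learning, and Chen, Freilich, Servedio and Sun [CFSS17] proved them for two-sided sample-based testing. Harms and Yoshida [HY22] gave learners and tolerant testers with $2^{O(n\log n)}$ samples for arbitrary product distributions. We know of no earlier $2^{o(n)}$ bound for the solid cube. For testers that may choose their query points, see [CDNSW25].

Closest to this paper is the work of Black, Blais and Harms [BBH24] on the ternary cube. They left a gap between $2^{\Omega(\sqrt n)}$ and $2^{\tilde O(n^{3/4})}$ for learning and two-sided sample-based testing, which Theorem 2 closes up to the logarithm. Their upper bound uses total influence, for which they prove the bounds $\Omega(n^{3/4})$ and $\tilde O(n^{3/4})$. Theorem 1(a) at $\delta=1/n$ gives total influence $O(n^{3/4})$, so it is tight there and removes their logarithmic factor.

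**Noise sensitivity and learning.** Peres [Per04] proved that halfspaces have noise sensitivity $O(\sqrt\delta)$. The passage from noise sensitivity to learning is standard [KKMS08, BOW10, FKV17].

Theorem 1 also gives a common source for the $\sqrt n$ in [BT96] and in [KOS08]. If $\mathcal F$ is a downward closed family of subsets of $[n]$, then the ternary vectors with support in $\mathcal F$ are cut out by a convex set. Under $\tau_{1/2}^n$ the support is uniformly distributed, so monotone functions are a special case.

### 1.3 Our techniques

**Structural result.** Suppose a random walk with symmetric, exchangeable steps leaves a convex set. With probability $\Omega(m^{-1/2})$ it stays beyond a separating hyperplane for the next $m$ steps. Hence it crosses the boundary only $O(\sqrt m)$ times in $m$ steps, on average. The influence bound of [BBH24] uses this fluctuation argument, for a walk that turns zeros into random signs one at a time. Following [Per04], we move a random block of coordinates in each step.

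A general marginal has no zero from which to move. Instead we *split* it, writing a sample as a center plus a mean-zero displacement. For a unimodal density, the center is the midpoint of two independent samples, and its density is at most four times the original one. About $\sqrt n$ coordinates can then be replaced by centers without changing the distribution much. We run the walk so that it passes through $\mu$ halfway. This lets us compare its steps with the noise operator pointwise, with no logarithmic loss. Spitzer's cycle bijection [Spi56] handles displacements that are not symmetric.

**Upper bound.** Theorem 1 and a quantile grid, as in [HY22], place all convex sets near one linear space of dimension $2^{\tilde O(\sqrt n)}$. This gives both a small cover and a regression algorithm.

**Lower bound.** We use Nazarov's random polytopes [Naz03] and the plan of [CFSS17], which compares their labels with independent labels. Taking a Poisson number of facets shortens the analysis and reduces what is needed from $\mu$ to fourth moments.

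## 2 Preliminaries and notation

**Notation.** Random variables are in boldface. All sets are Borel and are identified with their indicator functions. We write $|x|$ for the Euclidean norm and $\|f\|_p$ for the $L^p$ norm. We assume $n\ge2$ and $\varepsilon\le1/2$. The notation $\tilde O$ hides powers of $\log(n/\varepsilon)$.

**Probability.** Every $f\in L^2(\mu)$ has an orthogonal Efron–Stein decomposition $f=\sum_{I\subseteq[n]}f_I$. Here $f_I$ depends only on the coordinates in $I$ and has mean zero in each of them. The noise operator $T_\delta f(x)=\mathbb E[f(\mathbf x')\mid\mathbf x=x]$ multiplies $f_I$ by $(1-\delta)^{|I|}$. Thus
$$\mathrm{NS}_\delta(S)=\|S-T_\delta S\|_1=2\sum_I\big(1-(1-\delta)^{|I|}\big)\|S_I\|_2^2.\tag{1}$$
A union bound gives
$$|\mathrm{NS}_\delta(S)-\mathrm{NS}_\delta(S')|\le2\,\mathrm{dist}(S,S').\tag{2}$$
For independent nonnegative $\mathbf Z_i$ and $t>0$, we use the lower tail bound [Mau03]
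$$\Pr\Big[\sum\mathbf Z_i\le\sum\mathbb E\mathbf Z_i-t\Big]\le\exp\Big(-\frac{t^2}{2\sum\mathbb E\mathbf Z_i^2}\Big).\tag{3}$$

**Learning.** The next two results hold for every distribution.

**Lemma 5 ([Dud78, Hau95]).** *Let $V$ be a linear space of functions of dimension $D$. A family of sets of the form $\{f\ge1/2\}$, $f\in V$, with pairwise distances at least $\alpha\in(0,1/2]$ has at most $(1/\alpha)^{O(D)}$ members.*

**Lemma 6 ($L^1$ regression [KKMS08]).** *Suppose every member of a class of subsets of $\mathbb R^N$ is within $L^1$ distance $\varepsilon/10$ of a polynomial of degree at most $d$. From samples of an arbitrary $S$, in time $\mathrm{poly}(N^d,1/\varepsilon)$ and with probability at least $0.9$, one can find a hypothesis whose distance from $S$ exceeds that of the class by at most $\varepsilon$.*

## 3 A structural result: bounding the noise sensitivity of convex sets

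A *splitting* of a distribution $\nu$ on $\mathbb R$ is a way of drawing $\mathbf x\sim\nu$ in two stages. First draw a *state* $\mathbf y$, which determines a real *center* $\mathbf z$. Then draw $\mathbf x$ from a distribution that depends on $\mathbf y$.

**Definition 7.** Let $\kappa\ge1$, $0<g\le1$ and $0<\rho\le1/2$. We call $\mu$ *$(\kappa,g,\rho)$-splittable* if its marginals have splittings $(\mathbf x_i,\mathbf y_i,\mathbf z_i)$, performed independently, such that:

- **(S1)** The law $\bar\nu_i$ of $\mathbf z_i$ satisfies $\bar\nu_i\le\kappa\nu_i$.
- **(S2)** $\mathbb E[\mathrm{Var}(f(\mathbf x_i)\mid\mathbf y_i)]\ge g\,\mathrm{Var}(f(\mathbf x_i))$ for all $f\in L^2(\nu_i)$.
- **(S3)** $\Pr[v\cdot(\mathbf x-\mathbf z)\ge0\mid\mathbf y=y]\ge\rho$ for every vector of states $y$ and every $v\in\mathbb R^n$.

If each $\mathbf x_i-\mathbf z_i$ is symmetric given $\mathbf y_i$, then (S3) holds with $\rho=1/2$. Theorem 1 is immediate from the next two statements.

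**Theorem 8.** *If $\mu$ is $(\kappa,g,\rho)$-splittable, then every convex $C$ satisfies*
$$\mathrm{NS}_\delta(C)\le\frac{70}\rho\Big(\frac{\delta\sqrt{\kappa n}}g\Big)^\rho.$$

**Lemma 9.** *(a) A product of tame distributions is $(4,\frac1{20},\frac12)$-splittable.*

*(b) $\tau_p^n$ is $(\frac1p,1,\frac12)$-splittable.*

*(c) If $\nu$ has finite variance and at least three support points, then $\nu^n$ is $(2,g,\rho)$-splittable for some $g,\rho>0$ that depend only on $\nu$.*

### 3.1 Proof of Theorem 8

We need one fact from fluctuation theory, proved in Appendix A.

**Lemma 10.** *Let $\boldsymbol\xi_1,\dots,\boldsymbol\xi_k$ be independent, with $k\ge1$, and suppose $\Pr[\sum_{l\in J}\boldsymbol\xi_l\ge0]\ge\rho$ for all $J\subseteq[k]$. If they are listed in uniformly random order, then all partial sums are nonnegative with probability at least $\rho k^{\rho-1}$.*

By inner regularity, $C$ is approximated in measure by compact subsets, and hence by their convex hulls. By (2) we may therefore assume that $C$ is compact.

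Put $\eta=\delta/g$. If $\eta\sqrt{\kappa n}\ge1/16$, the claimed bound exceeds $1$. Otherwise, if $\kappa>n$, it follows from $\mathrm{NS}_\delta(C)\le\delta n\le\eta\sqrt{\kappa n}$. So assume $\eta\sqrt{\kappa n}<1/16$ and $\kappa\le n$, and set
$$m=\Big\lfloor\frac1{4\eta\sqrt{\kappa n}}\Big\rfloor\ge\frac1{8\eta\sqrt{\kappa n}}.$$

For $B\subseteq[n]$, let $\mathbf x^B$ be $\mathbf x$ with the coordinates in $B$ replaced by their centers. Let $\mathbf B$ contain each index independently with probability $\eta$, and define
$$E=\Pr[C(\mathbf x^{\mathbf B})\ne C(\mathbf x)].$$

**Claim 11.** $\mathrm{NS}_\delta(C)\le2E$.

*Proof.* Fix $B$. Let $Q_B$ denote conditional expectation given $(\mathbf y_i)_{i\in B}$ and $(\mathbf x_i)_{i\notin B}$. These variables determine $C(\mathbf x^B)$, so
$$\Pr[C(\mathbf x^B)\ne C(\mathbf x)]\ge\|C-Q_BC\|_2^2=\|C\|_2^2-\|Q_BC\|_2^2.$$
The operator $Q_B$ is a tensor product of one-coordinate operators, each of which preserves constants and means. By (S2), the factor for $i\in B$ multiplies the squared norm of a mean-zero function by at most $1-g$. Hence the functions $Q_BC_I$ are orthogonal, and
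$$\|Q_BC\|_2^2\le\sum_I(1-g)^{|I\cap B|}\|C_I\|_2^2.$$
Since $\mathbb E(1-g)^{|I\cap\mathbf B|}=(1-\delta)^{|I|}$, the claim follows from (1). ∎

**The walk.** We define points $\mathbf w^{-m-1},\dots,\mathbf w^m$, treating the coordinates independently. Coordinate $i$ is assigned to each one of the blocks $\mathbf B_{-m},\dots,\mathbf B_m$ with probability $\eta$. With the remaining probability it is *frozen*.

- If $i\in\mathbf B_j$, we perform the splitting of $\nu_i$. The coordinate equals $\mathbf z_i$ before time $j$, and $\mathbf x_i$ from time $j$ on.
- A frozen coordinate keeps one value throughout, drawn from the normalization of
$$\lambda_i=(1-(m+1)\eta)\,\nu_i-m\eta\,\bar\nu_i.$$

The measure $\lambda_i$ is nonnegative by (S1), since $m\eta\kappa\le1/4$ and $(m+1)\eta\le1/2$. Its mass is $1-(2m+1)\eta$, the probability of being frozen.

Call step $j$ a *crossing* if $C(\mathbf w^{j-1})\ne C(\mathbf w^j)$. Let $\mathbf N$ be the number of crossings among $j=-m,\dots,m$.

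**Claim 12.** $\mathbb E\mathbf N\le6m^{1-\rho}/\rho$.

*Proof.* Call step $j$ an *exit* if $\mathbf w^{j-1}\in C$ and $\mathbf w^j\notin C$. Call an exit *final* if the walk never returns to $C$.

Fix $j$. Condition on the frozen values, on all states, on the blocks up to time $j$ and their values $\mathbf x_i$, and on the multiset $\{\mathbf B_{j+1},\dots,\mathbf B_m\}$. This determines the walk up to time $j$. The remaining blocks come in uniformly random order. The values $\mathbf x_i$ in them are independent, each drawn according to its state.

Suppose step $j$ is an exit. Since $C$ is compact and convex, there is a vector $v$ with $v\cdot u<v\cdot\mathbf w^j$ for all $u\in C$. A remaining block $B$ changes the inner product of the walk with $v$ by $\sum_{i\in B}v_i(\mathbf x_i-\mathbf z_i)$. These changes are independent. By (S3), the sum of any subfamily of them is nonnegative with probability at least $\rho$. At most $2m$ blocks remain, so Lemma 10 shows that the exit is final with conditional probability at least $\rho(2m)^{\rho-1}$. This is also true when no block remains.

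There is at most one final exit. Summing over $j$, the expected number of exits is at most $(2m)^{1-\rho}/\rho$. Finally, $\mathbf N$ is at most twice the number of exits plus one. ∎

**Claim 13.** $\mathbb E\mathbf N\ge mE/2$.

*Proof.* We compare $(\mathbf B_j,\mathbf w^{j-1},\mathbf w^j)$ with $(\mathbf B,\mathbf x^{\mathbf B},\mathbf x)$. In both triples the coordinates are independent. In both, coordinate $i$ belongs to the block with probability $\eta$, and then moves from $\mathbf z_i$ to $\mathbf x_i$.

Otherwise it does not move. In the second triple, its value on this event has the sub-probability law $(1-\eta)\nu_i$. In the first, that law is
$$\lambda_i+(m+j)\eta\,\nu_i+(m-j)\eta\,\bar\nu_i=(1-\eta)\nu_i-j\eta(\bar\nu_i-\nu_i).$$
Put $h_i=d\bar\nu_i/d\nu_i-1\in[-1,\kappa-1]$ and $s_j=j\eta/(1-\eta)$. The density of the first triple with respect to the second is then
$$L_j=\prod_{i\notin\mathbf B}\big(1-s_jh_i(\mathbf x_i)\big).$$

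We show that $L_j+L_{-j}\ge1/2$ pointwise for $1\le j\le m$. Write $s=s_j$. Then $s\le1/(2\sqrt{\kappa n})$, so $s\kappa\le1/2$ and $s^2\kappa n\le1/4$. Let $H=\sum_{i\notin\mathbf B}h_i(\mathbf x_i)$. The inequality $(h_i+1)(h_i+1-\kappa)\le0$ implies $h_i^2\le\kappa h_i+2\kappa$. Therefore
$$\sum_{i\notin\mathbf B}h_i(\mathbf x_i)^2\le\kappa H+2\kappa n.$$
Now use $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$.

- If $H\ge0$, then $\ln L_{-j}\ge sH(1-s\kappa)-2s^2\kappa n\ge-1/2$.
- If $H<0$, then $\ln L_j\ge-sH-2s^2\kappa n\ge-1/2$.

Thus $\sum_jL_j\ge m/2$ pointwise, and
$$\mathbb E\mathbf N=\mathbb E\Big[\mathbf 1\{C(\mathbf x^{\mathbf B})\ne C(\mathbf x)\}\sum_jL_j\Big]\ge mE/2.\qquad∎$$

The three claims give
$$\mathrm{NS}_\delta(C)\le\frac{24}\rho\,m^{-\rho}\le\frac{24}\rho\big(8\eta\sqrt{\kappa n}\big)^\rho.$$
Since $\rho\le1/2$ and $24\sqrt8<70$, this proves Theorem 8. ∎

### 3.2 Proof of Lemma 9

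**Unimodal densities.** Let $\nu$ have a density $\phi$ that is nondecreasing to the left of a point $a$ and nonincreasing to its right. Draw $\mathbf x,\mathbf x'$ independently from $\nu$. The state is the unordered pair $\{\mathbf x,\mathbf x'\}$, and the center is its midpoint.

Given the state, $\mathbf x-\mathbf z$ is symmetric. Also $\mathbb E[f(\mathbf x)\mid\mathbf y]=(f(\mathbf x)+f(\mathbf x'))/2$ has half the variance of $f$, so (S2) holds with $g=1/2$. The density of $\mathbf z$ at $t>a$ is
$$4\int_0^\infty\phi(t+u)\,\phi(t-u)\,du\le4\phi(t).$$
The case $t<a$ is symmetric, so (S1) holds with $\kappa=4$.

**Arithmetic progressions.** We may take $\nu$ uniform on $[N]$, with $N\ge3$. A fair coin, recorded in the state, selects one of two rules.

1. Draw $\mathbf x'$ uniformly from the elements of $[N]$ with the same parity as $\mathbf x$. Record $\{\mathbf x,\mathbf x'\}$, with its midpoint as center.
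2. Partition $[N]$ into consecutive triples and at most two singletons. Record the part containing $\mathbf x$, with its middle element as center.

In both cases the displacement is symmetric. A given element is the center with probability at most $2/N$ under the first rule and at most $3/N$ under the second. This gives (S1).

For (S2), let $\mathcal E_1(f)$ and $\mathcal E_2(f)$ be the expected conditional variances under the two rules. Write $f=f_0+f_1$, where $f_0$ is the conditional expectation of $f$ given parity. Then $\mathcal E_1(f)=\|f_1\|_2^2/2$. Let $b$ be the difference between the two values of $f_0$. The triples cover at least $3/5$ of $[N]$, so
$$\mathcal E_2(f_0)\ge\tfrac35\cdot\tfrac29b^2\ge\tfrac12\mathrm{Var}(f_0).$$
Also $\mathcal E_2(f_0)\le2\mathcal E_2(f)+2\|f_1\|_2^2$. Hence
$$\mathrm{Var}(f)=\mathrm{Var}(f_0)+\|f_1\|_2^2\le4\mathcal E_2(f)+10\mathcal E_1(f),$$
which gives $g=1/20$. This completes part (a).

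**The distribution $\tau_p$.** Take a constant state and the center $0$. This proves part (b).

**General marginals.** Choose disjoint compact intervals $I_-<I_0<I_+$, each of positive measure. Let $\nu_-,\nu_0,\nu_+$ be the corresponding conditional distributions, and let $s$ be the least of the three measures.

The interval $I_0$ lies strictly between the means of $\nu_-$ and $\nu_+$. So for a small enough fixed $\lambda\in(0,1/2]$, every $t\in I_0$ is the mean of a probability measure
$$\pi_t=\lambda\nu+\alpha(t)\nu_-+\beta(t)\nu_+,\qquad\alpha(t),\beta(t)\ge0.$$
Note that $s\pi_t\le\nu$. Let $\pi$ be the average of $\pi_t$ over $t\sim\nu_0$.

With probability $s$, draw $\mathbf z\sim\nu_0$ and then $\mathbf x\sim\pi_{\mathbf z}$. Otherwise draw $\mathbf z$ from $(\nu-s\pi)/(1-s)$ and set $\mathbf x=\mathbf z$. The state records $\mathbf z$ and which case occurred. Then $\mathbf x\sim\nu$, and $\bar\nu\le s\nu_0+\nu\le2\nu$. Since $\pi_t\ge\lambda\nu$, (S2) holds with $g=s\lambda$.

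It remains to check (S3). Given the state, $\mathbf x-\mathbf z$ has mean zero. Unless it is identically zero, its $L^1$ norm is at least half the distance from $I_0$ to $I_-\cup I_+$. Its $L^2$ norm is bounded in terms of $\nu$. So in every state its $L^2$ norm is at most $M$ times its $L^1$ norm, for some $M=M(\nu)\ge1$.

Fix all states and a vector $v$. Put $\boldsymbol\xi_i=v_i(\mathbf x_i-\mathbf z_i)$ and $\boldsymbol\xi=\sum_i\boldsymbol\xi_i$. Symmetrization, Khintchine's inequality and Jensen's inequality give
$$2\sqrt3\,\|\boldsymbol\xi\|_1\ge\mathbb E\Big(\sum_i\boldsymbol\xi_i^2\Big)^{1/2}\ge\Big(\sum_i\|\boldsymbol\xi_i\|_1^2\Big)^{1/2}\ge\frac{\|\boldsymbol\xi\|_2}M.$$
Since $\mathbb E\boldsymbol\xi=0$, Cauchy–Schwarz gives $\|\boldsymbol\xi\|_1/2\le\|\boldsymbol\xi\|_2\Pr[\boldsymbol\xi\ge0]^{1/2}$. So either $\boldsymbol\xi$ is identically zero or $\Pr[\boldsymbol\xi\ge0]\ge1/(48M^2)$. Thus (S3) holds with $\rho=1/(48M^2)$. ∎

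## 4 Upper bound: Proof of Theorem 2

We treat any $(\kappa,g,\rho)$-splittable $\mu$. The algorithms know only these three parameters. Set
$$\delta=\frac g{\sqrt{\kappa n}}\Big(\frac{\rho\varepsilon}{70000}\Big)^{1/\rho},\qquad d=\Big\lceil\frac{\ln(1000/\varepsilon)}\delta\Big\rceil,\qquad\zeta=\frac{\varepsilon^2}{10^6n}.$$
We prove both parts with the bound $(n/\varepsilon)^{O(d)}$. By Lemma 9, this gives Theorem 2 and the upper bound of Theorem 4.

### 4.1 Setup

Draw $O(\zeta^{-2}\log n)$ samples and let $\hat\nu_i$ be the empirical marginals. By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability at least $0.99$,
$$|\hat\nu_i(J)-\nu_i(J)|\le\zeta\quad\text{for every }i\text{ and every interval }J.\tag{4}$$
Assume this from now on.

Cut the $i$th axis at the quantiles of $\hat\nu_i$ of orders $\zeta,2\zeta,\dots$, making each cut point a part of its own. There are $O(1/\zeta)$ parts. Each is a single point or has $\nu_i$-measure at most $2\zeta$. Let $V$ be the space of polynomials of degree at most $d$ in the indicators $\mathbf 1\{x_i\in J\}$, where $J$ ranges over the parts of axis $i$. Then $\dim V=(n/\varepsilon)^{O(d)}$.

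**Lemma 14.** *For every convex $C$ there is $f\in V$ with $\|C-f\|_1\le0.003\,\varepsilon$.*

*Proof.* Let $A_i$ average coordinate $i$ over its part, and let $A=A_1\cdots A_n$. An axis-parallel line meets $C$ in an interval. So along that line $C$ is nonconstant on at most two parts, neither of which is a single point. A Boolean function has variance at most $1/4$, and hence $\|C-A_iC\|_2^2\le\zeta$. The $A_i$ are commuting orthogonal projections, so $\|C-AC\|_2^2\le n\zeta$.

Let $P$ be the projection onto the Efron–Stein components with $|I|\le d$, and take $f=PT_\delta AC$. The components of $AC$ are constant on grid cells, so $f\in V$. Moreover,
$$\begin{aligned}\|C-f\|_1&\le\|C-T_\delta C\|_1+\|T_\delta C-PT_\delta C\|_2+\|PT_\delta(C-AC)\|_2\\&\le\mathrm{NS}_\delta(C)+(1-\delta)^d+\sqrt{n\zeta}.\end{aligned}$$
Each term is at most $\varepsilon/1000$, the first by Theorem 8. ∎

### 4.2 The algorithms

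For part (b), append the $O(n/\zeta)$ indicators to each example as extra coordinates, and apply Lemmas 6 and 14.

For part (a), let $\hat\mu=\hat\nu_1\times\cdots\times\hat\nu_n$ and proceed as follows.

1. Find a maximal family $\mathcal C$ of convex sets whose pairwise distances under $\hat\mu$ are at least $\varepsilon/10$. Since $\hat\mu$ has finite support, this is a finite search.
2. Using $O(\varepsilon^{-2}\log(2|\mathcal C|))$ fresh samples, estimate $\mathrm{dist}(S,C)$ for every $C\in\mathcal C$.
3. Output the smallest estimate and the set that attains it.

If $C$ and $C'$ are convex, every axis-parallel line meets $C\triangle C'$ in at most two intervals. Replacing the marginals one at a time and using (4) gives
$$|\hat\mu(C\triangle C')-\mu(C\triangle C')|\le2n\zeta.$$
So under $\mu$, every convex set is within $\varepsilon/9$ of a member of $\mathcal C$, and the members of $\mathcal C$ are at least $\varepsilon/11$ apart.

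By Hoeffding's inequality, with probability at least $0.99$ all estimates are accurate to $\varepsilon/4$. The smallest is then within $\varepsilon/4+\varepsilon/9<\varepsilon/2$ of $\mathrm{opt}(S)$. The output set is within $\mathrm{opt}(S)+\varepsilon$ of $S$. Accepting when the smallest estimate is at most $\varepsilon/2$ gives an $\varepsilon$-tester.

It remains to bound $|\mathcal C|$. By Lemma 14, each member of $\mathcal C$ is within $0.006\,\varepsilon$ of a set $\{f\ge1/2\}$ with $f\in V$. These sets are at least $\varepsilon/20$ apart, so Lemma 5 gives $\log|\mathcal C|\le(n/\varepsilon)^{O(d)}$. ∎

## 5 Lower bound: Proofs of Theorems 3 and 4

### 5.1 Proof plan

Both lower bounds follow from one statement.

**Proposition 15.** *For every $v_0\ge1$ there are $A,c,n_0>0$ with the following property. Let $n\ge n_0$ and $0<v\le v_0$. Let the marginals of $\mu$ have mean $0$, variance $1$ and fourth moment at most $1+v$. Let $\varepsilon\le1/A$ and $\Delta=A\varepsilon\sqrt{vn}$. Suppose that $\Delta\ge1$ and that $\mathrm{NS}_{1/n}(C)\le\varepsilon$ for every convex $C$. Then any sample-based $\varepsilon$-tester uses at least $e^{cn/\Delta}$ samples.*

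Affine changes of coordinates preserve convexity, so the normalization is harmless. For Theorem 3, take $v$ to be a constant. By Theorem 1, both hypotheses hold for large $n$.

For Theorem 4, take $v_0=1$, $v=p/(1-p)$ and $\varepsilon=\varepsilon_0=1/A$. Theorem 8 gives $\mathrm{NS}_{1/n}(C)\le140(pn)^{-1/4}$. So the hypotheses hold once $pn$ is a large enough constant, and $n/\Delta=\Theta(\sqrt{n/p})$.

To prove the proposition, we construct a random convex set and a random set that is far from convex. We then show that both produce nearly independent labels with nearly the same biases. Put
$$A=4000(1+v_0),\qquad r=\sqrt{n/\Delta},\qquad q=\lfloor e^{cr^2}\rfloor,$$
where $c>0$ is small in terms of $v_0$. Note that $\sqrt{n/v_0}\le r^2\le n$. All $o(1)$ terms below are uniform for fixed $v_0$.

### 5.2 The distributions

By Chebyshev's inequality, $\big||\mathbf x|^2-n\big|\le2\sqrt{vn}$ with probability at least $3/4$. This range is covered by at most $5\sqrt{vn}/\Delta$ intervals of length $\Delta$. So there is a radius $R$, with $R^2=(1+o(1))n$, for which the shell
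$$\Sigma=\{x:R^2-\Delta\le|x|^2\le R^2\}$$
has measure at least $A\varepsilon/7$. Let $\mathrm{Ball}(R)$ be the closed ball of radius $R$ about the origin.

Call two points *close* if their squared distance is at most $n$. For independent $\mathbf x,\mathbf u\sim\mu$, the variable $(\mathbf x_i-\mathbf u_i)^2$ has mean $2$ and second moment at most $8+2v_0$. By (3),
$$\Pr[\mathbf x,\mathbf u\text{ are close}]\le e^{-n/(16+4v_0)}.\tag{5}$$

**The convex sets.** Let $\Psi(t)=\Pr[N(0,1)>t]$. Let $\boldsymbol\Pi$ be a Poisson process in $\mathbb R^n$ whose intensity is the standard Gaussian measure divided by $\Psi(r)$. Define
$$\mathbf S_{\rm yes}=\{x\in\mathrm{Ball}(R):a\cdot x\le rR\text{ for all }a\in\boldsymbol\Pi\}.$$
A point $x$ of the ball lies in $\mathbf S_{\rm yes}$ exactly when $\boldsymbol\Pi$ misses $H_x=\{a:a\cdot x>rR\}$. This has probability
$$\theta(x)=\exp\big(-\Psi(rR/|x|)/\Psi(r)\big),$$
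a continuous function on the ball with $\theta(0)=1$. Set $\theta=0$ outside the ball.

For $x\in\Sigma$ we have $r^2\le(rR/|x|)^2\le r^2+2$. Since $\Psi(t)\sim e^{-t^2/2}/(t\sqrt{2\pi})$, the ratio $\Psi(rR/|x|)/\Psi(r)$ lies in $[1/3,1]$ for large $n$. Hence
$$1/4\le\theta(x)\le3/4\qquad(x\in\Sigma).\tag{6}$$

**The far sets.** Partition $\mathrm{Ball}(R)$ into finitely many cells of diameter less than $1/2$. Choose them so that $\theta$ varies by at most $q^{-2}$ on each cell, and each cell is contained in $\Sigma$ or disjoint from it. Form $\mathbf S_{\rm no}$ by including the cells independently, each with probability equal to the value of $\theta$ at one of its points.

**Lemma 16.** *With probability $1-o(1)$, $\mathrm{opt}(\mathbf S_{\rm no})\ge\varepsilon$.*

*Proof.* For real $t$, the variable $(\mathbf x_i-t)^2$ has mean $1+t^2$ and second moment at most $8(1+v_0)(1+t^2)^2$. By the Paley–Zygmund inequality,
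$$\Pr\big[|\mathbf x_i-t|\ge1/2\big]\ge\frac1{16(1+v_0)}.$$
Noise of rate $1/n$ resamples some coordinate with probability at least $1/2$. So it moves any given point out of its cell with probability at least $1/(32(1+v_0))$. Together with (6), this gives
$$\mathbb E\,\mathrm{NS}_{1/n}(\mathbf S_{\rm no})\ge\frac{A\varepsilon}7\cdot\frac1{32(1+v_0)}\cdot\frac14\ge4\varepsilon.$$

Now take two independent noisy pairs. Given the four points, the two disagreement events are independent unless a point of one pair shares a cell with a point of the other. By (5), the variance of $\mathrm{NS}_{1/n}(\mathbf S_{\rm no})$ is therefore at most $4e^{-n/(16+4v_0)}$. This is $o(\varepsilon^2)$, because $\Delta\ge1$.

So $\mathrm{NS}_{1/n}(\mathbf S_{\rm no})\ge3\varepsilon$ with probability $1-o(1)$. Every convex set has $\mathrm{NS}_{1/n}\le\varepsilon$, and (2) finishes the proof. ∎

### 5.3 The labeled samples are close

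**Lemma 17.** *The distributions of $q$ labeled samples from $\mathbf S_{\rm yes}$ and from $\mathbf S_{\rm no}$ have total variation distance $o(1)$.*

*Proof.* By (5), for small $c$, no two of the $q$ points are close, except with probability $o(1)$. Fix points $x^1,\dots,x^q$ with no close pair. We compare both label vectors with independent bits of means $\theta(x^j)$. Points outside the ball always receive label $0$, so we discard them.

The remaining points lie in distinct cells. Their labels under $\mathbf S_{\rm no}$ are therefore within total variation distance $q\cdot q^{-2}$ of the independent bits.

For $j\ne k$, the parallelogram law gives $|x^j+x^k|^2\le4R^2-n\le3.1R^2$. Every $a\in H_{x^j}\cap H_{x^k}$ satisfies $a\cdot(x^j+x^k)>2rR$. So for large $n$, this intersection has intensity at most
$$\Psi\big(2r/\sqrt{3.1}\big)/\Psi(r)\le e^{-r^2/8}.$$
Remove from each $H_{x^j}$ all the other sets $H_{x^k}$. The resulting sets are disjoint, so the indicators that $\boldsymbol\Pi$ misses them are independent. Each indicator differs from the corresponding label with probability at most $qe^{-r^2/8}$, and so its mean differs from $\theta(x^j)$ by at most that amount. The labels under $\mathbf S_{\rm yes}$ are thus within $2q^2e^{-r^2/8}=o(1)$ of the independent bits. ∎

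A tester accepts $\mathbf S_{\rm yes}$ with probability at least $2/3$. By Lemma 16, it accepts $\mathbf S_{\rm no}$ with probability at most $1/3+o(1)$. By Lemma 17, it must use more than $q$ samples. This proves Proposition 15, and with it Theorems 3 and 4. ∎

## A Proof of Lemma 10

The combinatorial step is the Bohnenblust–Spitzer correspondence [Spi56]. We include the direction that we need.

Fix reals $a_1,\dots,a_k$. Call an ordering of $[k]$ *good* if all its partial sums are nonnegative. Call a permutation of $[k]$ *good* if the sum over each of its cycles is nonnegative. We claim that there are at least as many good orderings as good permutations.

Add small generic positive numbers to the $a_l$. Nonnegative sums over nonempty subsets become positive, negative sums stay negative, and distinct nonempty subsets get distinct averages. Neither notion of goodness changes.

Take a good permutation and one of its cycles, with average $\bar a>0$. The partial sums of $a_l-\bar a$ around the cycle have a unique minimum. List the cycle starting just after that minimum. The graph of its partial sums then lies above the chord joining its endpoints.

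Concatenate the listed cycles in increasing order of their averages. The chords form a convex broken line with positive, strictly increasing slopes. This line is the greatest convex minorant of the whole graph, so the ordering is good. Its breakpoints recover the cycles, so the map is injective. This proves the claim.

Apply the claim with $a_l=\boldsymbol\xi_l$. The sums over the cycles of a fixed permutation are independent, and each is nonnegative with probability at least $\rho$. For a uniformly random permutation $\boldsymbol\sigma$ with $\mathrm{cyc}(\boldsymbol\sigma)$ cycles, the probability in the lemma is therefore at least
$$\mathbb E\,\rho^{\mathrm{cyc}(\boldsymbol\sigma)}=\prod_{l=1}^k\frac{l-1+\rho}l\ge\rho\prod_{l=2}^k\Big(1-\frac1l\Big)^{1-\rho}=\rho\,k^{\rho-1}.$$
The first equality is the standard generating function for the number of cycles, and the inequality is Bernoulli's. ∎
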